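\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\kk}{\mathds{k}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\OZ}{\Omega\mathscr{Z}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\Vect}{\mathbf{Vect}}
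\newcommand{\TVect}{\mathbf{2Vect}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\FP}{\mathrm{FPdim}}

\title{Morita Connectedness of Compact Semisimple Tensor 2-Categories in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\'ecoppet and Sanford proved that, in characteristic zero, every compact semisimple tensor 2-category is Morita equivalent to a connected one. We determine what happens over an arbitrary field, without any perfectness or separability hypothesis. A compact semisimple tensor 2-category is Morita equivalent to a connected one if and only if the 1-category of endomorphisms of the unit of its Drinfeld center is semisimple. This condition is automatic in characteristic zero, and can fail in every positive characteristic. Along the way, we show that every Morita class has a representative with an invertible object in each connected component, and that Picard groups of braided fusion 1-categories are indfinite in all characteristics. As an application, we find exactly which numbers of connected components occur in any given Morita class.
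\end{abstract}

\section*{Introduction}

Fix a field $\kk$ of characteristic $p\geq 0$, not necessarily perfect. If $p=0$, every positive integer is regarded as prime to $p$. Fusion 2-categories were introduced by Douglas and Reutter \cite{DR} over an algebraically closed field of characteristic zero. Their counterparts over $\kk$ are the compact semisimple tensor 2-categories of \cite{D1}. The simple objects of such a 2-category fall into finitely many connected components. Those with a single component are the 2-categories $\Mod(\cB)$ of separable module 1-categories over a braided fusion 1-category $\cB$. We call a compact semisimple tensor 2-category \emph{Morita connected} if it is Morita equivalent to one of this form.

Over an algebraically closed field of characteristic zero, D\'ecoppet showed that every fusion 2-category is Morita connected \cite[Theorem 4.2.2]{D4}. This theorem underlies both the dualizability \cite{D5} and the classification \cite{DHJ} of fusion 2-categories. D\'ecoppet and Sanford \cite{DS} then extended it to every field of characteristic zero. We know of no such result in positive characteristic. Over a perfect field, the \emph{separable} compact semisimple tensor 2-categories are fully dualizable \cite{D5}, but it is pointed out there that their relation to braided fusion 1-categories is unknown.

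The existing proofs use characteristic zero in several places. They begin with Deligne's fiber functor to super vector spaces, which need not exist when $p>0$. They rely on the theory of non-degenerate braided fusion 1-categories, whereas Drinfeld centers need no longer be semisimple. Finally, they kill cohomological obstructions by passing to an extension of a finite group. If $p$ divides the order of its kernel, the resulting algebra is not separable.

\subsection*{Results}

For a compact semisimple tensor 2-category $\fC$, let $\OZ(\fC)$ be the abelian 1-category of endomorphisms of the unit of its Drinfeld center. Our main theorem is the following.

\begin{maintheorem}\label{thm:A}
Over an arbitrary field, a compact semisimple tensor 2-category $\fC$ is Morita connected if and only if $\OZ(\fC)$ is semisimple.
\end{maintheorem}

\noindent The proof shows that the condition always holds when $p=0$, so that we recover the main theorem of \cite{DS}. It also holds, by definition, whenever $\fC$ is separable in the sense of \cite{D5}. It fails for the 2-category of $\mathbb{Z}/p$-graded 2-vector spaces in characteristic $p$.

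The proof follows the three-step outline of \cite{DS}, with different arguments at each step. The first two steps yield a statement that needs no hypothesis.

\begin{maintheorem}\label{thm:B}
Over an arbitrary field, every compact semisimple tensor 2-category is Morita equivalent to one in which each connected component contains an invertible object.
\end{maintheorem}

\noindent In place of a fiber functor, we nearly minimize a Frobenius-Perron dimension over the Morita class. We then enlarge the field of scalars by inflation, as in \cite{SS,DS}, and detect invertible objects by adapting an argument of Johnson-Freyd and Yu \cite{JFY}.

The third step requires a finite group of invertible objects. It is supplied by the next result, which was proven in \cite{DS} for $p=0$. A group is \emph{indfinite} if its finitely generated subgroups are finite.

\begin{maintheorem}\label{thm:C}
Over an arbitrary field, the Picard group of a braided fusion 1-category is indfinite.
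\end{maintheorem}

Suppose that each component of $\fC$ contains an invertible object. Then the components form a finite group $G$, which acts on the field $\KK=\Omega^2\fC$. Write $G_0$ for the kernel of this action, and $\Pi$ for the profinite group of pairs consisting of an element of $G$ and an extension of its action to a separable closure of $\KK$.

\begin{maintheorem}\label{thm:D}
If each component of $\fC$ contains an invertible object, then $\fC$ is Morita connected if and only if the order of $G_0$ is prime to $p$.
\end{maintheorem}

\noindent As in \cite{D4,DS}, we build an algebra out of invertible objects. The new point is that the obstructions are killed on the universal Frattini cover of $\Pi$. In characteristic $p$, absolute Galois groups have $p$-cohomological dimension at most one. This forces the kernel of the cover to have order prime to $p$, and makes the algebra separable.

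Finally, we measure the failure of Morita connectedness exactly. The representative constructed for Theorem \ref{thm:B} has an additional minimality property, and we call such representatives \emph{reduced} (Definition \ref{def:reduced}).

\begin{maintheorem}\label{thm:E}
Let $\fC$ be reduced. The numbers of connected components of the compact semisimple tensor 2-categories Morita equivalent to $\fC$ are exactly the numbers of double cosets $|H\backslash\Pi/H|$, where $H$ ranges over the open subgroups of $\Pi$ such that $|H\cap G_0|$ is prime to $p$.
\end{maintheorem}

\noindent Over an algebraically closed field of characteristic zero, this description by double cosets is known from the classification in \cite{DHJ}.

\section{Preliminaries}

\subsection{Compact Semisimple Tensor 2-Categories}

We follow \cite{D1}. A $\kk$-linear 2-category is \emph{compact semisimple} if it is locally finite semisimple, is Cauchy complete, has adjoints for 1-morphisms, and has finitely many connected components. Here an object is simple if its identity is simple, and two simple objects are connected if there is a non-zero 1-morphism between them. The set of components is denoted by $\pi_0$, and the right adjoint of $f$ by $f^*$.

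We call $Y$ a \emph{condensate} of $X$ if $Id_Y$ is a retract of a 1-morphism that factors through $X$. We use the following standard facts.
\begin{itemize}
\item[(C1)] If $f:X\to Y$ has a non-zero component in each simple summand of $Y$, then the counit $ff^*\Rightarrow Id_Y$ has a section. Hence $Y$ is a condensate of $X$, and it splits the separable algebra $f^*f$ in $End(X)$.
\item[(C2)] Splittings of 2-condensation monads are unique \cite[Theorem 2.3.2]{GJF}, and are preserved by all 2-functors. Hence a 2-natural transformation that is an equivalence at $X$ is an equivalence at every condensate of $X$. Likewise, two modifications that agree at $X$ agree at every condensate of $X$.
\end{itemize}

A \emph{compact semisimple tensor 2-category} is a compact semisimple 2-category with a rigid monoidal structure $\Box$ whose unit $I$ is simple. The two duals of $X$ are written $X^\sharp$ and ${}^\sharp X$, with coevaluations $I\to X\Box X^\sharp$ and $I\to{}^\sharp X\Box X$. Unless stated otherwise, $\fC$ denotes such a 2-category, and
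$$\cB:=\Omega\fC=End_\fC(I),\qquad \KK:=\Omega^2\fC=End_\cB(\mathbf 1).$$
Thus $\KK$ is a finite field extension of $\kk$, and $\cB$ is a $\KK$-linear braided fusion 1-category. We identify $\Vect_\KK$ with the full sub-1-category of $\cB$ generated by $\mathbf 1$. For a simple object $X$, the field $\KK_X:=End(Id_X)$ receives two embeddings of $\KK$, namely $\lambda_X(a)=a\Box X$ and $\rho_X(a)=X\Box a$.

For a fusion 1-category $\cF$, we write $\Mod(\cF)$ for the 2-category of separable right module 1-categories, that is, those of modules over a separable algebra in $\cF$. We need two results of \cite{D1}, both valid in every characteristic.
\begin{itemize}
\item[(C3)] The identity component $\fC^0$ is monoidally equivalent to $\Mod(\cB)$.
\item[(C4)] If $\cF$ is a fusion 1-category over an algebraically closed field, then $\Mod(\cF)$ has finitely many equivalence classes of simple objects.
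\end{itemize}

\subsection{Separable Algebras, Bimodules, and Morita Equivalences}

Let $A$ be an algebra in $\fC$, with multiplication $m$ and unit $u$. It is \emph{rigid} if $m$ has a right adjoint as a bimodule 1-morphism, and \emph{separable} if moreover the counit $mm^*\Rightarrow Id_A$ has a bimodule section. It is \emph{connected} if $u$ is simple, and \emph{strongly connected} if $u$ is the inclusion of a summand. Let $Z(A)$ be the 1-category of bimodule endomorphisms of $A$. A separable algebra is \emph{indecomposable} if $Id_A$ is simple in $Z(A)$. This holds when $A$ is connected.

\begin{Theorem}[{\cite[Section 3.1]{D2}, \cite[Section 3]{D3}}]\label{thm:quoted}
Over any field, a rigid algebra $A$ in $\fC$ is separable if and only if $Z(A)$ is finite semisimple, in which case $\Bimod_\fC(A)$ is compact semisimple. The relative tensor product $M\Box_AN$ over a separable algebra exists, and is a condensate of $M\Box N$. It is the composition in a 3-category of separable algebras and bimodules.
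\end{Theorem}

\noindent Applying this to $A\boxplus A'$ shows that $A$-$A'$-bimodules form a compact semisimple 2-category. Each such bimodule $M$ is a condensate of the free bimodule $A\Box M\Box A'$, and $Hom_{A\text{-}A'}(A\Box X\Box A',M)\simeq Hom_\fC(X,M)$.

The next three lemmas are known for locally separable 2-categories over a perfect field \cite[Section 5]{D3}. We give proofs that do not use these assumptions.

\begin{Lemma}\label{lem:duals}
Every bimodule between separable algebras has duals on both sides.
\end{Lemma}
\begin{proof}
The 1-morphisms $u$ and $m$ give a duality between $A$ viewed as an $I$-$A$-bimodule and $A$ viewed as an $A$-$I$-bimodule. Taking right adjoints of the zigzag isomorphisms shows that $m^*$ and $u^*$ give a duality on the other side. So free bimodules have both duals.

Now, an $A$-$A'$-bimodule $M$ has a dual $M^\sharp$ exactly when each 2-functor $Hom(-\Box_AM,V)$ is represented by an object $[M,V]$, and each comparison 1-morphism $V\Box_{A'}[M,A']\to[M,V]$ is an equivalence. The first property passes to condensates of $M$ by the Yoneda lemma and Cauchy completeness. The second passes to them by (C2). The other side is symmetric.
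\end{proof}

\begin{Lemma}\label{lem:recognition}
Let $A$ and $A'$ be separable algebras with $A'$ indecomposable, and let $M$ be a non-zero $A$-$A'$-bimodule. Then $T:=M\Box_{A'}M^\sharp$ is a separable algebra in $\fD:=\Bimod_\fC(A)$, and $\Bimod_\fC(A')\simeq\Bimod_\fD(T)$ monoidally. The unit of $T$ has endomorphism algebra $End(Id_M)$.
\end{Lemma}
\begin{proof}
We write relative tensor products by juxtaposition. Let $\Phi(N):=MNM^\sharp$, a 2-functor from $\Bimod_\fC(A')$ to $\Bimod_\fD(T)$. The evaluation $\mathrm{ev}:M^\sharp M\to A'$ is non-zero with simple target, so its counit has a section by (C1). The multiplication of $T$ is $\Phi(\mathrm{ev})$, so $T$ is separable.

For $X$ in $\fD$, the bimodule $\Phi(M^\sharp XM)=TXT$ is free, and
$$Hom(M^\sharp XM,N')\simeq Hom_\fD(X,MN'M^\sharp)\simeq Hom_{T\text{-}T}(TXT,\Phi(N')).$$
Every $N$ is a condensate of $M^\sharp(MNM^\sharp)M$, so $\Phi$ is an equivalence on all $Hom$-1-categories by (C2). Its image contains the free bimodules and its source is Cauchy complete, so $\Phi$ is an equivalence. The lax monoidal structure $\Phi(N)\Box_T\Phi(N')\to\Phi(NN')$ induced by $\mathrm{ev}$ is an equivalence for $N=M^\sharp XM$, hence for all $N$. The last claim holds because $End(M)\simeq Hom_\fD(A,T)$ sends $Id_M$ to the unit.
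\end{proof}

\begin{Lemma}\label{lem:transitive}
Let $A$ be separable, and let $T$ be a separable algebra in $\fD:=\Bimod_\fC(A)$. Then $T$ is a separable algebra in $\fC$, and $\Bimod_\fD(T)\simeq\Bimod_\fC(T)$ monoidally.
\end{Lemma}
\begin{proof}
The multiplication in $\fC$ is the composite $T\Box T\to T\Box_AT\to T$, whose first factor is $T\Box_Am\Box_AT$. Both factors are $T$-$T$-bimodule 1-morphisms having a right adjoint with split counit, hence so is the composite. A $T$-action in $\fC$ restricts along $A\to T$ to an $A$-action, for which it is $A$-balanced. By the universal property of $\Box_A$, the bimodules, their morphisms, and the $T$-balanced 1-morphisms are therefore the same in $\fC$ and in $\fD$.
\end{proof}

\begin{Definition}
Two compact semisimple tensor 2-categories $\fC$ and $\fD$ are \emph{Morita equivalent} if $\fD\simeq\Bimod_\fC(A)$ monoidally for some separable algebra $A$ in $\fC$.
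\end{Definition}

\noindent The definition in \cite{DS} asks only that $A$ be rigid. This is the same, since $Z(A)\simeq\Omega\fD$ is semisimple. By Lemma \ref{lem:duals}, every indecomposable separable algebra gives a compact semisimple tensor 2-category $\Bimod_\fC(A)$. Morita equivalence is transitive by Lemma \ref{lem:transitive}. It is symmetric by Lemma \ref{lem:recognition}, applied to the $A$-$I$-bimodule $A$. Applying that lemma to a simple $I$-$A$-bimodule shows that $A$ can always be chosen connected.

\subsection{Loops in the Drinfeld Center}

An object of $\OZ(\fC)$ is an object $z$ of $\cB$ with an invertible modification $\beta_X:z\Box X\cong X\Box z$ such that $\beta_I$ is the identity and $\beta_{X\Box Y}=(X\Box\beta_Y)\cdot(\beta_X\Box Y)$. Morphisms are those of $\cB$ that commute with $\beta$. This 1-category is abelian, and the forgetful functor to $\cB$ is exact and faithful.

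We use repeatedly that an abelian 1-category with an exact fully faithful functor to a semisimple one has only split exact sequences. In characteristic zero, the next lemma follows from the Morita invariance of the center \cite{D4}.

\begin{Lemma}\label{lem:center}
For every indecomposable separable algebra $A$, there is an exact fully faithful functor $\OZ(\fC)\to\OZ(\Bimod_\fC(A))$.
\end{Lemma}
\begin{proof}
Let $(z,\beta)$ be in $\OZ(\fC)$, and let $M$ be a bimodule. Then $z\Box M$ is a right module 1-morphism, and $\beta_A$ makes it a bimodule 1-morphism. The same goes for $M\Box z$, with the sides exchanged. Multiplicativity of $\beta$ and its naturality with respect to the two actions say that $\beta_M$ is a bimodule 2-morphism. Put $z_A:=z\Box A$. As $z_A\Box_AM\cong z\Box M$ and $M\Box_Az_A\cong M\Box z$, the $\beta_M$ form a half-braiding on $z_A$. It is multiplicative for $\Box_A$ by (C2). The functor $z\mapsto z_A$ is exact, as can be checked in $End_\fC(A)$.

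The unit $\eta:\mathbf 1\to u^*u$ is non-zero, so it has a retraction $r$. For a 2-morphism $\theta:uz\Rightarrow uw$, put $E(\theta):=(rw)\cdot(u^*\theta)\cdot(\eta z):z\to w$. Then $E(u\psi)=\psi$ for every $\psi:z\to w$, so our functor is faithful.

Now let $\phi:z_A\Rightarrow w_A$ commute with the half-braidings. Let $\theta:uz\Rightarrow uw$ be its restriction along $u$, which determines $\phi$. Write down the compatibility of $\phi$ with the half-braidings at $A\Box X\Box A$, and restrict it along $u\Box X\Box u$. By naturality of $\beta$ with respect to $u$, and omitting interchangers, we obtain
\begin{equation}\label{eq:descent}
\beta^w_X\cdot(\theta\Box X\Box u)=(u\Box X\Box\theta)\cdot\beta^z_X.
\end{equation}
Take $X=I$ and apply $E$ in the right-hand tensor factor. This gives $\theta=u\psi$ with $\psi:=E(\theta)$, so $\phi=\psi\Box A$. Applying $E$ in both outer factors of \eqref{eq:descent} then gives $\beta^w_X\cdot(\psi\Box X)=(X\Box\psi)\cdot\beta^z_X$. So the functor is full.
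\end{proof}

\begin{Corollary}\label{cor:necessary}
Semisimplicity of $\OZ(\fC)$ is invariant under Morita equivalence. It holds whenever $\fC$ is Morita connected.
\end{Corollary}
\begin{proof}
The first claim follows from the lemma and the symmetry of Morita equivalence. If $\fC$ is connected, every object is a condensate of $I$. By (C2), every morphism of $\cB$ between objects of $\OZ(\fC)$ then commutes with the half-braidings. So $\OZ(\fC)\to\cB$ is exact and fully faithful.
\end{proof}

\subsection{Gradings and Galois Actions}\label{sub:grading}

We say that $\fC$ \emph{has enough invertible objects} if each component contains an invertible object. Assume this throughout the subsection, and choose an invertible object $X_g$ in each $g\in G:=\pi_0(\fC)$. The component $g$ is $X_g\Box\fC^0=\fC^0\Box X_g$. Hence $G$ is a group that grades $\fC$, and the classes of invertible objects fit into an exact sequence
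\begin{equation}\label{eq:inv}
1\to\Pic(\cB)\to\Inv(\fC)\to G\to1,
\end{equation}
where $\Pic(\cB)$ is the group of classes of invertible objects of $\Mod(\cB)$.

The formula $X_g\Box a=g(a)\Box X_g$ defines an action of $G$ on $\KK$. By (C2), it remains valid for every object of the component $g$. Let $G_0$ be the kernel of the action, and $\kk_0:=\KK^G$. Then $\KK/\kk_0$ is Galois with group $G/G_0$. Fix a separable closure $\KK^s$ of $\KK$, and set
$$\Pi:=\{(g,\sigma)\in G\times\Gal(\KK^s/\kk_0)\ :\ \sigma(a)=g(a)\text{ for all }a\in\KK\}.$$
The two projections are surjective. The kernel of $\Pi\to G$ is $\Gal(\KK^s/\KK)$, and that of $\Pi\to\Gal(\KK^s/\kk_0)$ is $G_0$.

We recall a form of Maschke's theorem.

\begin{Lemma}\label{lem:maschke}
Let a finite group $Q$ act on a field $\LL$ of characteristic $p$, with kernel $Q_0$. The skew group algebra $\LL\rtimes Q$ is semisimple if and only if $|Q_0|$ is prime to $p$.
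\end{Lemma}
\begin{proof}
We have $\sum_qq(t)=|Q_0|\,\mathrm{Tr}_{\LL/\LL^Q}(t)$. So $|Q_0|$ is prime to $p$ exactly when $\sum_qq(t)=1$ for some $t\in\LL$. A section of the augmentation $\LL\rtimes Q\to\LL$ provides such a $t$. Conversely, given $t$, the formula $\sum_qq\,t\,e\,q^{-1}$ turns an $\LL$-linear projection $e$ onto a submodule into an equivariant one.
\end{proof}

\begin{Lemma}\label{lem:G0}
If $\OZ(\fC)$ is semisimple, then $|G_0|$ is prime to $p$.
\end{Lemma}
\begin{proof}
Let $W$ be a finite dimensional $\KK\rtimes G$-module, viewed as an object of $\Vect_\KK\subseteq\cB$. For $X$ in the component $g$, we have a natural isomorphism $X\Box W\cong{}^gW\Box X$, where ${}^gW$ is $W$ with its scalars twisted by $g$. The action of $g$ is an isomorphism ${}^gW\cong W$. These isomorphisms give a half-braiding on $W$, because $\fC$ is $G$-graded. A linear map commutes with such half-braidings exactly when it is equivariant. We obtain an exact fully faithful functor from $\KK\rtimes G$-modules to $\OZ(\fC)$, and Lemma \ref{lem:maschke} applies.
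\end{proof}

\section{Braided Fusion 1-Categories in Arbitrary Characteristic}

\subsection{Base Change}

For a $\KK$-linear 1-category $\cF$ and a field extension $\LL/\KK$, let $\cF_\LL$ be the idempotent completion of $\cF\otimes_\KK\LL$. We must allow inseparable extensions. The next lemma is close to the theorem that simple algebras are exact \cite{CST}, and its proof uses a Perron-Frobenius argument in the style of \cite{KMMZ}.

\begin{Lemma}\label{lem:basechange}
Let $\cF$ be a fusion 1-category over $\KK$ with $End(\mathbf 1)=\KK$. For every field extension $\LL/\KK$, the 1-category $\cF_\LL$ is fusion.
\end{Lemma}
\begin{proof}
The 1-category $\cF_\LL$ is rigid and Krull-Schmidt, with finitely many indecomposable objects $P_1=\mathbf 1,P_2,\dots,P_n$. We have $End(\mathbf 1)=\LL$, and there are no non-zero morphisms between $\mathbf 1$ and $P_i$ for $i>1$. In particular, $\mathbf 1$ is a summand of $P_i\otimes P_i^*$ and of $P_i^*\otimes P_i$. So the split Grothendieck ring is a transitive unital $\mathbb Z_+$-ring. By \cite[Proposition 3.3.6]{EGNO}, it has a positive character $d$, and there is an element $\varrho=\sum_i\varrho_i[P_i]$ with all $\varrho_i>0$ and $[c]\varrho=d(c)\varrho$ for every object $c$.

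Every morphism $f$ is isomorphic to $Id_T\oplus f'$ with $f'$ in the radical, and $T$ is unique up to isomorphism. Put $r(f):=d(T)$. Then $r$ is additive on direct sums, and $r(c\otimes f)\geq d(c)r(f)$. On the other hand, $[c]\varrho=d(c)\varrho$ gives
$$\sum_i\varrho_i\,r(c\otimes P_i\otimes f)=\sum_i\varrho_i\,d(c)\,r(P_i\otimes f).$$
So equality holds term by term, and $i=1$ gives $r(c\otimes f)=d(c)r(f)$. Hence the radical is stable under $c\otimes-$. The mate of a radical morphism $P\to P'$ is therefore a radical morphism out of $\mathbf 1$, and so vanishes. Thus the radical is zero.
\end{proof}

\subsection{Picard Groups}

An extension of an indfinite group by an indfinite group is indfinite, because a subgroup of finite index in a finitely generated group is finitely generated. Torsion abelian groups are indfinite.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\cB$ be braided fusion, let $\KK=End(\mathbf 1)$, and let $\KK^s\subseteq\overline\KK$ be a separable and an algebraic closure. By Lemma \ref{lem:basechange} and (C4), the group $\Pic(\cB_{\overline\KK})$ is finite. So it suffices to treat the kernel $P$ of $\Pic(\cB)\to\Pic(\cB_{\overline\KK})$.

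Let $\cM$ represent a class in $P$. As $\cM_{\overline\KK}$ is semisimple, the endomorphism algebras of the objects of $\cM$ are separable over $\KK$, and so are split by $\KK^s$. Hence $\cM_{\KK^s}\to\cM_{\overline\KK}$ is bijective on isomorphism classes of objects. Let $T(\cM)$ be the set of classes of those $x$ in $\cM_{\KK^s}$ for which $x\otimes-:\cB_{\KK^s}\to\cM_{\KK^s}$ is an equivalence. This property can be tested over $\overline\KK$, so $T(\cM)$ is non-empty.

The set $T(\cM)$ is a torsor under the finite abelian group $\Lambda$ of classes of invertible objects of $\cB_{\KK^s}$. It carries a compatible continuous action of $\Gal(\KK^s/\KK)$. The assignment $(x,y)\mapsto x\boxtimes y$ identifies $T(\cM\boxtimes_\cB\mathcal N)$ with the product of the torsors $T(\cM)$ and $T(\mathcal N)$. We obtain a homomorphism
$$P\to H^1(\Gal(\KK^s/\KK);\Lambda)$$
to a torsion abelian group.

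If $\cM$ is in its kernel, some $x\in T(\cM)$ is fixed by the Galois group. Choose a simple object $x_0$ of $\cM$ whose base change contains $x$. The simple summands of this base change form one Galois orbit, so it is $x^{\oplus n}$ for some $n$. The internal endomorphism algebra of $x_0$ thus becomes a matrix algebra in $\Vect_{\KK^s}$. It is therefore a central simple algebra in $\Vect_\KK$. As $\cM$ is indecomposable, it is the 1-category of modules over this algebra. So the kernel lies in the image of $\mathrm{Br}(\KK)\to\Pic(\cB)$, which is torsion abelian.
\end{proof}

\section{Compact Semisimple Tensor 2-Categories up to Morita Equivalence}

\subsection{First Step: Condensing \'Etale Algebras}

An algebra $R$ in $\cB$ is \emph{connected \'etale} if it is commutative and separable, and $Hom(\mathbf 1,R)$ is a field. If such an algebra lies in $\Vect_\KK$, it is a finite separable field extension of $\KK$.

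\begin{Lemma}\label{lem:etale}
For a connected algebra $A$ in $\fC$, the algebra $R(A):=u^*u$ in $\cB$ is connected \'etale, with $Hom(\mathbf 1,R(A))=End(u)$. If $R(A)=\mathbf 1$, then $A$ is strongly connected.
\end{Lemma}
\begin{proof}
The simple 1-morphism $u$ factors through a simple summand $Y$ of $A$. By (C1), the algebra $R:=R(A)$ is separable and $Y$ is its splitting. In particular, $u:I\to Y$ is an equivalence if $R=\mathbf 1$.

Commutativity follows as in \cite[Lemma 3.5]{DMNO}. The monoidal functor $F:\cB\to Hom_\fC(I,A)$, $b\mapsto ub$, is central by means of the interchanger. Its right adjoint sends the unit to $R$. If $\epsilon:F(R)\to u$ is the counit, the multiplication of $R$ is the mate of $\epsilon\otimes\epsilon$. Naturality of the half-braiding of $F(R)$ with respect to $\epsilon$ gives $(\epsilon\otimes\epsilon)\circ F(c_{R,R})=\epsilon\otimes\epsilon$. So $R$ is commutative, and the division algebra $Hom(\mathbf 1,R)=End(u)$ is a field.
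\end{proof}

\noindent When $p>0$, an arbitrary central functor need not give a separable algebra \cite[Remark 3.7]{DMNO}. Above, separability comes from the local semisimplicity of $\fC$.

For a simple object $X$, the algebras $X\Box X^\sharp$ and ${}^\sharp X\Box X$ are connected. The endomorphism algebra of either unit is $\KK_X$, with $\KK$ acting through $\lambda_X$ and $\rho_X$ respectively. The next lemma adapts the argument of \cite{JFY}.

\begin{Lemma}\label{lem:invertible}
If $X\Box X^\sharp$ and ${}^\sharp X\Box X$ are strongly connected, then $X$ is invertible.
\end{Lemma}
\begin{proof}
Let $Y$ be simple. The equivalence $End(Y\Box X)\simeq Hom(Y,Y\Box X\Box X^\sharp)$ sends the identity to $Y\Box\mathrm{coev}$, which is the inclusion of a simple summand. So $Y\Box X$ is simple. In particular, ${}^\sharp X\Box X$ is simple. It has $I$ as a summand, so it is equivalent to $I$. Symmetrically, $X\Box X^\sharp\simeq I$.
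\end{proof}

Lemma \ref{lem:basechange} allows us to define
$$\delta(\fC):=\FP(\cB_{\overline\KK})\geq1.$$
For a connected \'etale algebra $R$, let $V_R$ be the 1-category of $R$-modules in $\cB$. Its monoidal product $\otimes_R$ makes it an algebra in $\Mod(\cB)\simeq\fC^0$, with $u^*u=R$.

\begin{Lemma}\label{lem:condense}
The algebra $V_R$ is connected and separable. Let $\fD:=\Bimod_\fC(V_R)$. Then $\Omega^2\fD=Hom(\mathbf 1,R)$ and $\delta(\fD)\leq\delta(\fC)$. If $R$ does not lie in $\Vect_\KK$, then $\delta(\fD)\leq\delta(\fC)/2$.
\end{Lemma}
\begin{proof}
Put $\LL:=Hom(\mathbf 1,R)$. Every $R$-module is a summand of a free one, so $V_R$ is a fusion 1-category over $\LL$ whose unit has endomorphisms $\LL$. The right adjoint of a module functor over a monoidal 1-category with duals is again a module functor. Hence $V_R$ is a rigid algebra; compare \cite[Section 2.1]{D2}.

The object $V_R\Box V_R$ is the 1-category of $R\otimes R$-modules, and $m$ is extension of scalars along the epimorphism $R\otimes R\to R$. So $m^*$ is fully faithful, that is, the counit $mm^*\Rightarrow Id$ is invertible. This proves separability. It also shows that precomposition with $m$ is a fully faithful functor
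$$\Omega\fD=Z(V_R)\to Hom_{V_R\text{-}V_R}(V_R\Box V_R,V_R)\simeq Hom_\fC(I,V_R)=V_R.$$
This functor forgets one of the two module structures, so it is monoidal. Hence $\Omega^2\fD=\LL$. Choose a $\KK$-embedding $\LL\subseteq\overline\KK$, and let $\overline V$ be the base change of $V_R$ along it. Then $\delta(\fD)\leq\FP(\overline V)$.

The free module functor induces a surjective tensor functor $F:\cB_{\overline\KK}\to\overline V$. By \cite[Lemma 6.2.4]{EGNO}, we have $\FP(\overline V)=\delta(\fC)/\FP(F^*(\mathbf 1))$. The object $F^*(\mathbf 1)$ contains $\mathbf 1$. If $R$ has a simple summand $b\not\cong\mathbf 1$, then $Hom(F(b),\mathbf 1)=Hom(b,R)\otimes_\LL\overline\KK\neq0$. In that case $F^*(\mathbf 1)$ has a second summand, and its dimension is at least $2$.
\end{proof}

\begin{Definition}\label{def:reduced}
We call $\fC$ \emph{minimal} if $\delta(\fC)<2\inf_\fD\delta(\fD)$, where $\fD$ ranges over the Morita class of $\fC$. We call it \emph{reduced} if it is minimal and has enough invertible objects.
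\end{Definition}

\noindent Every Morita class has a minimal member, since the infimum is positive.

\begin{Corollary}\label{cor:minimal}
Let $\fC$ be minimal.
\begin{enumerate}
\item For a connected algebra $A$, the field $End(u)$ is separable over $\KK$, and $R(A)=End(u)$ in $\Vect_\KK$. If $End(u)=\KK$, then $A$ is strongly connected.
\item For a simple object $X$, the field $\KK_X$ is separable over both $\lambda_X(\KK)$ and $\rho_X(\KK)$. If $\lambda_X$ and $\rho_X$ are bijective, then $X$ is invertible.
\end{enumerate}
\end{Corollary}
\begin{proof}
By Lemma \ref{lem:condense} and minimality, every connected \'etale algebra in $\cB$ lies in $\Vect_\KK$. Now apply Lemmas \ref{lem:etale} and \ref{lem:invertible}.
\end{proof}

\subsection{Second Step: Inflation}

A finite separable extension $\LL/\KK$ is a connected \'etale algebra in $\cB$. Following \cite{DS}, we put
$$\Inf^\LL(\fC):=\Bimod_\fC(V_\LL).$$
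By Lemma \ref{lem:condense}, we have $\Omega^2\Inf^\LL(\fC)=\LL$, and the inflation is minimal if $\fC$ is.

Let $X$ run over simple objects representing $\pi_0(\fC)$. Every component of the inflation contains a simple summand of one of the free bimodules $V_\LL\Box X\Box V_\LL$. The free-forgetful adjunction gives
\begin{equation}\label{eq:inflation}
End(Id_{V_\LL\Box X\Box V_\LL})\cong End(u\Box X\Box u)\cong\LL\otimes_{\KK,\lambda_X}\KK_X\otimes_{\rho_X,\KK}\LL.
\end{equation}
The right-hand side is a product of fields. Its factors are the fields $End(Id_Y)$ for the simple summands $Y$. The embeddings $\lambda_Y$ and $\rho_Y$ are induced by the left and right copies of $\LL$.

The following result contains Theorem \ref{thm:B}.

\begin{Theorem}\label{thm:reduced}
Every Morita class has a reduced member.
\end{Theorem}
\begin{proof}
Let $\fC$ be minimal. For each of the finitely many representatives $X$, let $\mathbb S_X$ be the largest subfield of $\KK_X$ that is separable over $\kk$. By Corollary \ref{cor:minimal}, the field $\KK_X$ is both separable and purely inseparable over the compositum $\mathbb S_X\lambda_X(\KK)$. The same holds for $\rho_X$. Hence
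$$\KK_X=\mathbb S_X\lambda_X(\KK)=\mathbb S_X\rho_X(\KK).$$
Choose a finite Galois extension $\mathbb E/\kk$ inside $\overline\KK$ containing a copy of every $\mathbb S_X$. Let $\LL:=\mathbb E\KK$, which is separable over $\KK$.

Let $\mathbb F=End(Id_Y)$ be a factor of \eqref{eq:inflation}. As $\mathbb E/\kk$ is normal, the two copies of $\mathbb E$ in $\mathbb F$ coincide, and they contain $\mathbb S_X$. So each copy of $\LL$ contains $\KK_X$, and therefore contains the other copy. These fields generate $\mathbb F$, so $\lambda_Y$ and $\rho_Y$ are bijective. As $\Inf^\LL(\fC)$ is minimal, $Y$ is invertible by Corollary \ref{cor:minimal}.
\end{proof}

For Theorem \ref{thm:E}, we also record the effect of further inflation.

\begin{Lemma}\label{lem:inflatereduced}
Let $\fC$ be reduced, and let $\NN/\kk_0$ be a finite Galois extension with $\KK\subseteq\NN\subseteq\KK^s$. Then $\Inf^\NN(\fC)$ is reduced, and its group of components is $G_\NN:=\Pi/\Gal(\KK^s/\NN)$. It has the same groups $G_0$ and $\Pi$ as $\fC$.
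\end{Lemma}
\begin{proof}
For $X=X_g$, the factors of \eqref{eq:inflation} are copies of $\NN$, indexed by the $\sigma\in\Gal(\NN/\kk_0)$ that extend the action of $g$. The corresponding summand $Y_{g,\sigma}$ satisfies $\rho=\lambda\circ\sigma$. So it is invertible by Corollary \ref{cor:minimal}, and acts on $\NN$ by $\sigma$. Its underlying object lies in the component $g$ of $\fC$. Both $g$ and $\sigma$ are constant on components of the inflation, and both are multiplicative. So the group of components is the group of these pairs $(g,\sigma)$, which is $G_\NN$. The last claim follows from the definitions.
\end{proof}

\subsection{Third Step: Morita Connectedness}

In this subsection, $\fC$ has enough invertible objects, and $|G_0|$ is prime to $p$.

\begin{Lemma}\label{lem:frattini}
There is a continuous surjection $\widetilde\Pi\to\Pi$ from a projective profinite group, whose kernel has order prime to $p$.
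\end{Lemma}
\begin{proof}
Take the universal Frattini cover \cite[Sections 22.1 and 22.6]{FJ}. It is projective, its kernel $N$ is pronilpotent, and no proper closed subgroup of it surjects onto $\Pi$. If $p=0$, we are done.

If $p>0$, then $\mathrm{cd}_p\,\Gal(\KK^s/\kk_0)\leq1$ by \cite[II.2.2]{Ser}. As $\mathrm{cd}_p\,G_0=0$, we get $\mathrm{cd}_p\,\Pi\leq1$ by \cite[I.3.3]{Ser}. So every extension of $\Pi$ by a pro-$p$ group splits \cite[I.3.4]{Ser}. Write $N=N_p\times N'$, with $N_p$ the Sylow pro-$p$ subgroup. Then $\widetilde\Pi/N'\to\Pi$ has a section. The preimage in $\widetilde\Pi$ of the image of this section surjects onto $\Pi$, so it is all of $\widetilde\Pi$. Thus $N_p=1$.
\end{proof}

\begin{Lemma}\label{lem:lift}
There are a finite group $Q$, a monoidal 2-functor $Q\to\fC$, $q\mapsto X_q$, inducing a surjection $Q\to G$, and a finite Galois extension $\LL/\KK$ with an action of $Q$ extending its action on $\KK$, such that:
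\begin{enumerate}
\item the kernel of the action of $Q$ on $\LL$ has order prime to $p$;
\item the kernel of $Q\to G$ surjects onto $\Gal(\LL/\KK)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Theorem \ref{thm:C} and \eqref{eq:inv}, the group $\Inv(\fC)$ is indfinite. So it has a finite subgroup $\Sigma$ surjecting onto $G$. As $\widetilde\Pi$ is projective, $\widetilde\Pi\to G$ lifts to a continuous homomorphism $\widetilde\Pi\to\Sigma$. Write $\widetilde\Pi$ as the limit of its finite quotients $Q$ through which this lift factors.

Let $\mathcal X$ be the classifying space of the 3-group of invertible objects and invertible morphisms of $\fC$. Its homotopy groups in degrees $1,2,3$ are $\Inv(\fC)$, $\Inv(\cB)$, and $\KK^\times$, and the higher ones vanish. A pointed map $\mathrm BQ\to\mathcal X$ gives a monoidal 2-functor $Q\to\fC$. There are two successive obstructions to realizing $Q\to\Sigma\subseteq\Inv(\fC)$ by such a map. They lie in $H^3(Q;\Inv(\cB))$ and $H^4(Q;\KK^\times)$.

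A projective profinite group has cohomological dimension at most $1$, and hence strict cohomological dimension at most $2$ \cite[I.3.2 and I.3.4]{Ser}. So $\mathrm{colim}_Q\,H^n(Q;M)=H^n(\widetilde\Pi;M)=0$ for $n\geq3$ and both coefficient modules $M$. We may therefore enlarge $Q$ to kill the first obstruction, choose a lift to the 2-truncation of $\mathcal X$, and enlarge $Q$ again to kill the second.

Write $Q=\widetilde\Pi/U$, and let $\LL$ be the field fixed by the image of $U$ in $\Gal(\KK^s/\kk_0)$. It is finite Galois over $\kk_0$, contains $\KK$, and is acted on by $Q$. The kernel of this action is the image of the kernel of $\widetilde\Pi\to\Gal(\KK^s/\kk_0)$. The latter is an extension of $G_0$ by the kernel of $\widetilde\Pi\to\Pi$, which proves (1). For (2), lift the elements $(1,\sigma)\in\Pi$ with $\sigma\in\Gal(\KK^s/\KK)$ to $\widetilde\Pi$.
\end{proof}

For a finite group $Q$ acting $\kk$-linearly on $\KK$, let $\TVect_\KK(Q)$ be the compact semisimple tensor 2-category of $Q$-graded objects of $\Mod(\Vect_\KK)$, with product twisted by the action, as in \cite{DS}. It is the Cauchy completion of the monoidal 2-category $\mathrm B^2\KK\rtimes Q$, whose objects are the elements of $Q$, and in which each identity 1-morphism has endomorphisms $\KK$.

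\begin{Theorem}\label{thm:connected}
If $\fC$ has enough invertible objects and $|G_0|$ is prime to $p$, there is a connected separable algebra $A$ in $\fC$ such that $\Bimod_\fC(A)$ is connected.
\end{Theorem}
\begin{proof}
Take $Q$ and $\LL$ as in Lemma \ref{lem:lift}. The 2-morphisms $a\Box X_q$, for $a\in\KK$, extend $Q\to\fC$ to a monoidal 2-functor on $\mathrm B^2\KK\rtimes Q$, because $X_q\Box a=q(a)\Box X_q$. Cauchy completion gives a monoidal 2-functor $\Phi:\TVect_\KK(Q)\to\fC$.

Let $\cA$ be the 1-category of finite dimensional $Q$-graded $\LL$-vector spaces, in which the product of $W$ in degree $q$ with $W'$ in degree $q'$ is $W\otimes_\LL{}^qW'$ in degree $qq'$. It is an algebra in $\TVect_\KK(Q)$. It is rigid because its objects have duals, as in Lemma \ref{lem:condense}. An object of $Z(\cA)$ is a vector space in the trivial degree with a half-braiding, which amounts to a semilinear action of $Q$. So $Z(\cA)$ is the 1-category of finite dimensional $\LL\rtimes Q$-modules. It is semisimple by Lemmas \ref{lem:maschke} and \ref{lem:lift}(1). By Theorem \ref{thm:quoted}, $\cA$ is separable, and hence so is
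$$A:=\Phi(\cA)=\boxplus_{q\in Q}\,V_\LL\Box X_q.$$
Its unit satisfies $u^*u=\LL$, so $A$ is connected.

The line in degree $q$ is an invertible object of $\cA$. It gives a non-zero 1-morphism $j_q:X_q\to A$, and multiplication by $j_q$ is an equivalence $X_q\Box A\simeq A$ of right modules. Hence $A\Box X_q\Box A\simeq A\Box A$ as bimodules. The $X_q$ meet all components of $\fC$, so every component of $\Bimod_\fC(A)$ contains a simple summand of $A\Box A$. It remains to connect each such summand to $A$.

These summands correspond to the factors of
$$End(Id_{A\Box A})\cong End(u\Box u)\cong\LL\otimes_\KK\LL\cong\prod_{\sigma\in\Gal(\LL/\KK)}\LL,$$
where the factor $\sigma$ is given by $a\otimes b\mapsto a\sigma(b)$. Under $Hom_{A\text{-}A}(A\Box A,A)\simeq Hom_\fC(I,A)$, the element $a\otimes b$ acts by left multiplication by $a\in End(u)$ and right multiplication by $b$.

Fix $\sigma$. By Lemma \ref{lem:lift}(2), some $q\in Q$ acts on $\LL$ by $\sigma$ and has $X_q$ in $\fC^0$. Choose a non-zero $f:I\to X_q$. Then $j_qf$ is non-zero, since $j_qff^*$ contains $j_q$. On $j_q$, right multiplication by $b$ equals left multiplication by $\sigma(b)$. So $\LL\otimes_\KK\LL$ acts on $j_qf$ through the factor $\sigma$. Hence $j_qf$ gives a non-zero bimodule 1-morphism from the summand $\sigma$ of $A\Box A$ to $A$.
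\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:D}]
Suppose first that $\fC$ has enough invertible objects. If $\fC$ is Morita connected, then $\OZ(\fC)$ is semisimple by Corollary \ref{cor:necessary}. If $\OZ(\fC)$ is semisimple, then $|G_0|$ is prime to $p$ by Lemma \ref{lem:G0}. If $|G_0|$ is prime to $p$, then $\fC$ is Morita connected by Theorem \ref{thm:connected}. So the three conditions are equivalent, which proves Theorem \ref{thm:D}. The first two conditions are Morita invariant, so Theorem \ref{thm:A} follows from Theorem \ref{thm:reduced}. When $p=0$ the third condition is vacuous, so the first two always hold.
\end{proof}

\section{Applications}

\subsection{Connected Components in a Morita Class}

Throughout this subsection, $\fC$ is reduced. For a subgroup $H\subseteq G$, let $\fC_H$ be the full tensor sub-2-category on the components in $H$. For $\NN$ as in Lemma \ref{lem:inflatereduced}, let $H_\NN$ be the preimage of $H$ in $G_\NN$. Then $\Inf^\NN(\fC_H)=\Inf^\NN(\fC)_{H_\NN}$.

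Over an algebraically closed field of characteristic zero, the next lemma should be compared with \cite[Lemma 4.10]{DHJ}.

\begin{Lemma}\label{lem:cosets}
Let $A$ be a strongly connected separable algebra in $\fC$. Its support $H:=\{g\in G:Hom(X_g,A)\neq0\}$ is a subgroup, $|H\cap G_0|$ is prime to $p$, and $\pi_0\Bimod_\fC(A)\cong H\backslash G/H$.
\end{Lemma}
\begin{proof}
Invertible objects act on the set of components of the 2-category of right $A$-modules. Those in $\fC^0$ act trivially by (C1), so $G$ acts. The module $A$ is simple, and $Hom_A(X_g\Box A,A)\simeq Hom(X_g,A)$. So $H$ is the stabilizer of its component, hence a subgroup.

Each free bimodule $A\Box X_g\Box A$ is simple, because $u\Box X_g\Box u$ is the inclusion of a simple summand. Every component contains one of them. Moreover,
$$Hom_{A\text{-}A}(A\Box X_g\Box A,A\Box X_h\Box A)\simeq Hom_\fC(X_g,A\Box X_h\Box A).$$
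A non-zero object in the component $g$ has $X_g$ as a condensate, so products of non-zero objects are non-zero. The right-hand side is therefore non-zero exactly when $g\in HhH$, which gives the bijection.

The same computation in $\fC_H$ shows that $\Bimod_{\fC_H}(A)$ is connected. Theorem \ref{thm:D} for $\fC_H$ shows that $|H\cap G_0|$ is prime to $p$.
\end{proof}

\begin{Lemma}\label{lem:strong}
Let $A$ be a connected separable algebra in $\fC_H$. For some $\NN$ as in Lemma \ref{lem:inflatereduced}, there is a strongly connected separable algebra $T$ in $\Inf^\NN(\fC_H)$ such that
$$\Bimod_{\Inf^\NN(\fC_H)}(T)\simeq\Bimod_{\fC_H}(A),\qquad\Bimod_{\Inf^\NN(\fC)}(T)\simeq\Bimod_\fC(A).$$
\end{Lemma}
\begin{proof}
By Corollary \ref{cor:minimal}, $R(A)$ is a finite separable extension $\LL$ of $\KK$. Choose $\NN$ containing a copy of $\LL$. The identity of the $V_\NN$-$A$-bimodule $V_\NN\Box A$ has endomorphism algebra $\NN\otimes_\KK\LL$, which is a product of copies of $\NN$. So a simple summand $M$ has $End(Id_M)=\NN$.

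Put $T:=M\Box_AM^\sharp$. Lemma \ref{lem:recognition}, applied in $\fC_H$ and in $\fC$, gives the two equivalences. It also shows that the unit of $T$ has endomorphism algebra $\NN$. As $\Inf^\NN(\fC)$ is minimal, $T$ is strongly connected by Corollary \ref{cor:minimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Every member of the Morita class is of the form $\Bimod_\fC(A)$ with $A$ connected and separable. Apply Lemma \ref{lem:strong} with the subgroup $G$ itself, and then Lemma \ref{lem:cosets} in $\Inf^\NN(\fC)$. This gives a subgroup $S\subseteq G_\NN$ with $|S\cap G_0|$ prime to $p$ and $\pi_0\Bimod_\fC(A)\cong S\backslash G_\NN/S$. The preimage of $S$ in $\Pi$ is an open subgroup as required.

Conversely, take an open subgroup of $\Pi$ whose intersection with $G_0$ has order prime to $p$. It contains some $\Gal(\KK^s/\NN)$. After replacing $\fC$ by an inflation, we may thus assume that it is the preimage of a subgroup $H\subseteq G$ with $|H\cap G_0|$ prime to $p$. Theorem \ref{thm:connected} gives a connected separable algebra $A$ in $\fC_H$ with $\Bimod_{\fC_H}(A)$ connected.

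Choose $\NN$ and $T$ as in Lemma \ref{lem:strong}, and let $S\subseteq H_\NN$ be the support of $T$. The bimodules lying in $\Inf^\NN(\fC_H)$ form a single component, so $S\backslash H_\NN/S$ is a point by Lemma \ref{lem:cosets}. Thus $S=H_\NN$, and
$$\pi_0\Bimod_\fC(A)\cong H_\NN\backslash G_\NN/H_\NN\cong H\backslash G/H.\qedhere$$
\end{proof}

\subsection{Examples}

We now assume that $p>0$.

\begin{Example}
Let a finite group $G$ act $\kk$-linearly on a finite extension $\KK$ of $\kk$. The 2-category $\TVect_\KK(G)$ has $\delta=1$, so it is reduced, as are its twists by classes in $H^4(G;\KK^\times)$. These are Morita connected exactly when the kernel of the action has order prime to $p$. In particular, they are Morita connected whenever the action is faithful, even if $p$ divides $|G|$.
\end{Example}

\begin{Example}
Let $P$ be a finite $p$-group acting trivially on $\kk$. For $\TVect_\kk(P)$ we have $\Pi=P\times\Gal(\kk^s/\kk)$ and $G_0=P$. If $\kk$ is separably closed, only the trivial subgroup is allowed in Theorem \ref{thm:E}. So every member of the Morita class has exactly $|P|$ components. In particular, no uniform bound on the number of components can replace Morita connectedness.

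Suppose instead that there is a continuous surjection $\Gal(\kk^s/\kk)\to P$. Its graph $H$ is open and meets $G_0$ trivially. The corresponding member of the Morita class has one component for each conjugacy class of $P$. So the answer depends on the arithmetic of $\kk$.
\end{Example}

\begin{Example}
The 2-category $\Mod(\Vect_\kk(\mathbb Z/p))$ is connected. It is not locally separable, because the Drinfeld center of $\Vect_\kk(\mathbb Z/p)$ is not semisimple. The condition in Theorem \ref{thm:A} is therefore strictly weaker than separability in the sense of \cite{D5}.
\end{Example}

\begin{Remark}
All Morita equivalences above are between compact semisimple 2-categories. We make no claim about equivalences with non-semisimple tensor 2-categories, for which see \cite{DSZ}. Our proof does not carry over to that setting as it stands, since Theorem \ref{thm:C} needs semisimplicity. In characteristic zero, the Brauer group of Sweedler's Hopf algebra contains the additive group of the base field \cite{VOZ}.
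\end{Remark}

\end{document}
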